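# Strassen's theorem without moment assumptions: a short proof by splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côté, Hu and Wang recently proved that two probability laws on the real line are in convex order if and only if they admit a martingale representation, even when their means are infinite or undefined. We give a short, self-contained proof. When the mean is well defined, we apply one elementary splitting lemma at every rational number, as in the proof of Urysohn's lemma. When the mean is undefined, the independent coupling works. The classical Strassen theorem is not used, and its one-dimensional form is obtained as a special case.

## 1. The theorem and its background

We work on an atomless probability space. An integral is *well defined* if its positive or its negative part is finite. For finite measures $\alpha,\beta$ on $\mathbb R$ of equal mass, $\alpha\le_{\rm cx}\beta$ means that $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for every convex $\varphi:\mathbb R\to\mathbb R$ for which both integrals are well defined, possibly infinite.

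For real random variables $X,Y$, the identity $\mathbb E[Y\mid\mathcal G]=X$ means that $\mathbb E[Y_+\mid\mathcal G]$ and $\mathbb E[Y_-\mid\mathcal G]$ are a.s. finite and that their difference is $X$. These are the conventions of [4].

**Theorem** (Côté–Hu–Wang [4, Theorem 2]). *For probability measures $\mu,\nu$ on $\mathbb R$, the following are equivalent.*

*(i) $\mu\le_{\rm cx}\nu$.*

*(ii) There are $X\sim\mu$, $Y\sim\nu$ and a $\sigma$-algebra $\mathcal G$ with $\mathbb E[Y\mid\mathcal G]=X$.*

*(iii) $\mu=\sum_{n\ge1}\alpha_n$ and $\nu=\sum_{n\ge1}\beta_n$, where $\alpha_n,\beta_n$ are finite measures with finite first moments and $\alpha_n\le_{\rm cx}\beta_n$.*

*If $\nu$ has a well-defined mean, possibly infinite, one can take $\mathcal G=\sigma(X)$ in (ii).*

### Previous proofs

For finite means, the equivalence of (i) and (ii) is Strassen's theorem [9, Theorem 8]. Several constructive proofs of that case are known on the line, for example [2, 6].

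The only proof of the general statement that I know is the one in [4]. It repeatedly extracts an integrable pair $\alpha_n\le_{\rm cx}\beta_n$ while keeping the remainders in convex order. It then applies Strassen's theorem to each pair and mixes the results. The extraction uses three further results:

- existence and minimality of shadow measures [2, Lemma 4.6];
- the formula for the potential of a shadow [1, Theorem 4.7];
- a characterization of convex order without finite means [5, Theorem 1].

Finite, infinite and undefined means are treated separately there. The infinite case needs two different truncations and a comparison of their shadows. The undefined case needs an additional compactness lemma.

### What is new

The contribution of this note is the proof. It uses none of the results just listed, nor Strassen's theorem, and it involves no separation theorem or weak compactness. Beyond basic measure theory, the construction needs only the intermediate value theorem and the fact that a concave function lies above its chords. Finite and infinite means are handled by the same argument.

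The proof also gives two conclusions not stated in [4].

**(A)** If $\nu$ is atomless with a well-defined mean and $\mu\le_{\rm cx}\nu$, then $X$ can be taken to be a function of $Y$, with $\mathbb E[Y\mid X]=X$. For finite means this is due to Nutz, Wang and Zhang [7, Theorem 2.1].

**(B)** If $\nu$ has undefined mean, then for every $\mu$ one can take $X$ and $Y$ independent, with an explicit $\mathcal G$.

Some ingredients are borrowed. Comparing measures through potential functions is classical [3]. Sliding a quantile interval until a mean is matched is how the shadow of an atom is found in [2]. Defining a function through nested sets indexed by the rationals is Urysohn's device. The partition in Section 4 is a quantile version of the one in [4, Proposition 1], which treats constant $X$ and absolutely continuous $Y$; see [8] for a related pairing. Our observation is that it can be applied conditionally on $X$.

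### Notation

Let $F$ be the distribution function of $\nu$, and let
$$g(v)=\inf\{y:F(y)\ge v\},\qquad 0<v<1,$$
be its nondecreasing quantile function. In both constructions $Y=g(U)$, where $U$ is uniform on $(0,1)$. We write $|A|$ for Lebesgue measure and $\int_A g$ for $\int_A g(v)\,dv$.

Since $\mathbb E[Y_\pm1_C\mid\mathcal G]=1_C\,\mathbb E[Y_\pm\mid\mathcal G]$ for $C\in\mathcal G$, conditional expectations can be checked locally:

**(L)** $\mathbb E[Y\mid\mathcal G]=X$ if and only if the space is covered, up to a null set, by countably many $C\in\mathcal G$ such that $Y1_C$ is integrable and $\mathbb E[Y1_C\mid\mathcal G]=X1_C$.

For "only if", take the disjoint sets $C_n=\{n-1\le\mathbb E[\,|Y|\mid\mathcal G]<n\}$, $n\ge1$.

## 2. The splitting lemma

Assume in this section that $\int_0^1g_-<\infty$. Let $\alpha$ be a finite measure on $\mathbb R$ with $\int x_-\,d\alpha<\infty$, and let $A\subseteq(0,1)$ be a finite union of intervals. Put
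$$D_{\alpha,A}(k)=\int_A(k-g)_+-\int(k-x)_+\,d\alpha,\qquad k\in\mathbb R .$$
Both integrals are finite. Write $\alpha\prec A$ if
$$\alpha(\mathbb R)=|A|,\qquad \int x\,d\alpha=\int_A g,\qquad D_{\alpha,A}\ge0\ \text{ on }\mathbb R. \tag{1}$$
The common first moment in (1) may be $+\infty$.

**Lemma.** *Let $\alpha\prec A$ and $c\in\mathbb R$. Let $\alpha_1$ and $\alpha_2$ be the restrictions of $\alpha$ to $(-\infty,c]$ and $(c,\infty)$. Then $A$ can be partitioned into finite unions of intervals $A_1,A_2$ with $\alpha_1\prec A_1$ and $\alpha_2\prec A_2$.*

*Proof.* We cut $A$ into four consecutive blocks and assign them alternately to $A_1$ and $A_2$. Finite sets of points affect nothing and are ignored.

Slide the intervals of $A$ together, keeping their order and carrying the values of $g$ along. We may thus assume that $A=(0,m)$, with $g$ still nondecreasing. Translating $\alpha$ and the values of $g$ by $-c$, we may also assume that $c=0$. Put
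$$p=\alpha_1(\mathbb R),\qquad e=\int x\,d\alpha_1\in(-\infty,0].$$
If $p=0$ take $A_1=\emptyset$, and if $p=m$ take $A_1=A$. So let $0<p<m$.

Choose $t\in[0,m]$ such that $g\le0$ on $(0,t)$ and $g>0$ on $(t,m)$. For
$$\max(0,\,p+t-m)\le s\le\min(p,t)\qquad\text{and}\qquad u=p+t-s,$$
we have $0\le s\le t\le u\le m$. Set
$$A_1=(0,s)\cup(t,u),\qquad A_2=(s,t)\cup(u,m).$$
Then $|A_1|=p$ for every such $s$.

*Step 1: matching the first moments.* The function $M(s)=\int_{A_1}g$ is continuous, with values in $(-\infty,+\infty]$.

At the largest $s$ we have $A_1=(0,p)$. Taking $k=g(p)$ in (1) gives
$$kp-M(s)=\int_A(k-g)_+\ \ge\ \int(k-x)_+\,d\alpha\ \ge\ \int(k-x)\,d\alpha_1=kp-e,$$
so $M(s)\le e$.

At the smallest $s$ we have $s=0$ or $u=m$, and either equality forces $M(s)>e$:

- If $s=0$, then $g>0$ on $A_1$, so $M(s)>0\ge e$.
- If $u=m$, then $g\le0$ on $A_2$, so $M(s)\ge\int_Ag=e+\int x\,d\alpha_2>e$.

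By the intermediate value theorem we can fix $s$ with $M(s)=e$, and for this choice $s>0$ and $u<m$. The first two conditions of (1) now hold for $(\alpha_1,A_1)$. Subtracting the finite numbers $p$ and $e$ shows that they also hold for $(\alpha_2,A_2)$.

*Step 2: the inequalities.* Write $D_i=D_{\alpha_i,A_i}$, so that $D_1+D_2=D_{\alpha,A}\ge0$. The one-sided limits $a=g(s-)$ and $b=g(u+)$ are finite, and $a\le0\le b$. The four blocks are as follows.

| block | $(0,s)$ | $(s,t)$ | $(t,u)$ | $(u,m)$ |
|---|---|---|---|---|
| belongs to | $A_1$ | $A_2$ | $A_1$ | $A_2$ |
| values of $g$ lie in | $(-\infty,a]$ | $[a,0]$ | $[0,b]$ | $[b,\infty)$ |

The masses and the finite first moments of the pair $(\alpha_1,A_1)$ match. Since $(k-x)_+=(x-k)_++k-x$, it follows that
$$D_1(k)=\int_{A_1}(g-k)_+-\int(x-k)_+\,d\alpha_1 .$$
As $\alpha_1$ is carried by $(-\infty,0]$ and $\alpha_2$ by $(0,\infty)$, we obtain
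$$D_1(k)=\int_t^u(g-k)_+\quad(k\ge0),\qquad\quad D_2(k)=\int_s^t(k-g)_+\quad(k\le0).$$
Both expressions are nonnegative. The first vanishes for $k\ge b$, and the second vanishes for $k\le a$. Together with $D_1+D_2\ge0$, this gives
$$D_1\ge0\ \text{ outside }(a,0),\qquad\quad D_2\ge0\ \text{ outside }(0,b).$$

On $A_1$ the function $g$ takes no value in $(a,0)$, so $k\mapsto\int_{A_1}(k-g)_+$ is affine on $[a,0]$. Hence $D_1$, an affine function minus a convex one, is concave on $[a,0]$. It is nonnegative at both endpoints, and therefore throughout. Likewise, on $A_2$ the function $g$ takes no value in $(0,b)$, so $D_2$ is concave on $[0,b]$ and hence nonnegative there. ∎

## 3. (i) implies (ii) when $\nu$ has a well-defined mean

Reflecting both measures if necessary, assume that $\int_0^1 g_-<\infty$. Applying (i) to the functions $(k-x)_+$ gives $\int x_-\,d\mu<\infty$ and $D_{\mu,(0,1)}\ge0$. Both means are now well defined, so applying (i) to $x$ and $-x$ shows that they are equal. Thus $\mu\prec(0,1)$.

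Enumerate the rationals. The first $n$ of them cut $\mathbb R$ into $n+1$ intervals $I$, where each cut point belongs to the interval on its left. We construct inductively a partition of $(0,1)$ into corresponding sets $A_I$ with $\mu|_I\prec A_I$. Start with $A_{\mathbb R}=(0,1)$. When the next rational cuts an interval $I$ in two, split $A_I$ by the Lemma.

For $c\in\mathbb Q$, let $E_c$ be the union of the sets $A_I$ with $I\subseteq(-\infty,c]$, at any stage at which $c$ is already a cut point. Later splits do not change this union. The sets $E_c$ increase with $c$, and summing the identities in (1) gives
$$|E_c|=\mu((-\infty,c]),\qquad \int_{E_c}g=\int_{(-\infty,c]}x\,d\mu. \tag{2}$$
The last integral is finite, so $g$ is integrable on $E_c$.

Define
$$Y=g(U),\qquad X=\inf\{c\in\mathbb Q:\ U\in E_c\}.$$
For real $r$ we have $\{X\le r\}=\bigcap_{c>r}\{U\in E_c\}$. In particular, $Y$ is integrable on $\{X\le r\}$. Letting $c\downarrow r$ in (2), dominated convergence gives
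$$\mathbb P(X\le r)=\mu((-\infty,r]),\qquad \mathbb E[Y1_{\{X\le r\}}]=\int_{(-\infty,r]}x\,d\mu .$$

The first identity says that $X$ is a.s. finite and has law $\mu$. By the second, for each integer $j$ the finite signed measures
$$B\mapsto\mathbb E[Y1_{\{X\in B\}}]\qquad\text{and}\qquad B\mapsto\mathbb E[X1_{\{X\in B\}}]$$
on $(-\infty,j]$ have the same distribution function, so they coincide. Applying (L) to the sets $\{X\le j\}$ yields $\mathbb E[Y\mid\sigma(X)]=X$.

This proves (ii) with $\mathcal G=\sigma(X)$. If $\nu$ is atomless, then $U=F(Y)$ a.s., which gives (A). ∎

## 4. (ii) always holds when $\nu$ has undefined mean

Now $\int_0^1g_+=\int_0^1g_-=\infty$, and in particular $0<F(x)<1$ for all $x\in\mathbb R$. Define the jointly Borel function
$$H_x(v)=\int_{F(x)}^v\big(g(w)-x\big)\,dw,\qquad x\in\mathbb R,\quad 0<v<1 .$$
We have $g\le x$ on $(0,F(x)]$ and $g>x$ on $(F(x),1)$. So the continuous function $H_x$ falls monotonically from $+\infty$ to $0$, and then rises monotonically to $+\infty$.

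For each integer $n\ge0$, the set $J_{x,n}=\{v:n\le H_x(v)<n+1\}$ therefore consists of one interval on each side of $F(x)$. The integral of $g-x$ over such an interval is the increment of $H_x$ across it. This is $-1$ for the left interval and $+1$ for the right one. Hence
$$\int_{J_{x,n}}|g-x|=2,\qquad\int_{J_{x,n}}(g-x)=0. \tag{3}$$

Take $X\sim\mu$ and $U$ independent, and put
$$Y=g(U),\qquad N=\lfloor H_X(U)\rfloor,\qquad\mathcal G=\sigma(X,N).$$
By (3) and Fubini's theorem, for every $n\ge0$ and every Borel set $B$,
$$\mathbb E\big[|Y-X|\,1_{\{N=n\}}\big]=2,\qquad \mathbb E\big[(Y-X)\,1_{\{N=n,\ X\in B\}}\big]=0 .$$
Every $\mathcal G$-measurable subset of $\{N=n\}$ has the form $\{N=n,\ X\in B\}$. Applying (L) to the sets $\{N=n,\ |X|\le j\}$ therefore gives $\mathbb E[Y\mid\mathcal G]=X$. This proves (ii) and (B). ∎

## 5. The remaining implications

**(ii) implies (iii).** Take the disjoint sets $C_n\in\mathcal G$ given after (L), and define
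$$\alpha_n(B)=\mathbb P(\{X\in B\}\cap C_n),\qquad\beta_n(B)=\mathbb P(\{Y\in B\}\cap C_n).$$
Then $\sum_n\alpha_n=\mu$ and $\sum_n\beta_n=\nu$, and both $\alpha_n$ and $\beta_n$ have mass $\mathbb P(C_n)$. Their first moments are finite, because $Y1_{C_n}$ is integrable and $X1_{C_n}$ is its conditional expectation. The ordinary conditional Jensen inequality on $C_n$ gives $\alpha_n\le_{\rm cx}\beta_n$.

**(iii) implies (i).** Let $\varphi$ be convex, with $\int\varphi\,d\mu$ and $\int\varphi\,d\nu$ well defined. Summing positive and negative parts separately gives
$$\int\varphi\,d\mu=\sum_n\int\varphi\,d\alpha_n\le\sum_n\int\varphi\,d\beta_n=\int\varphi\,d\nu .$$

This completes the proof of the Theorem. ∎
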